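\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}\newcommand{\ri}{{\rm i}}\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\PT}{\mathcal{PT}}\newcommand{\M}{{\rm M}}\newcommand{\kj}{k^{(j)}}
\DeclareMathOperator{\Real}{Re}\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Coupled Mode Approximation of Gap Solitons in Maxwell Equations without Symmetry or Non-Degeneracy}
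\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near the edge of a photonic band gap, solitons of the Kerr nonlinear Maxwell system are described by coupled mode equations (CMEs). Dohnal and Romani justified this description for even, regular, two-dimensional crystals and for $\PT$-symmetric non-degenerate envelopes. We justify it for lossless crystals without any reflection symmetry, in dimension $d=2$ or $3$, allowing jumps of the coefficients and multiple eigenvalues at the edge. Each non-degenerate envelope yields at least $d+1$ distinct solitons with relative error $O(\eps)$, and this rate is exact at simple edges. Without any non-degeneracy of the envelopes, we show that solitons of amplitude $O(\eps)$ bifurcate if and only if the CMEs have a nontrivial solution, and that $d+1$ of them are then approximated by ground states. Three counterexamples mark the limits of these statements.
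\end{abstract}

\section{Introduction}

If higher harmonics are discarded and the speed of light is normalized to one, the profile $u:\R^d\to\C^3$ of an electric field of frequency $\omega$ in a Kerr dielectric satisfies
\begin{equation}\label{eq}
Lu-\omega^2\epsilon(x)u=\omega^2F(x,u),\qquad L:=\nabla'\times\nabla'\times,\qquad F_l(x,u):=\sum_{a,b,c=1}^3\chi_{abcl}(x)u_au_b\overline{u_c},
\end{equation}
see \cite{DD,DR}. For $d=3$ we have $\nabla'=\nabla$. For $d=2$ the field carries a factor $e^{\ri\kappa x_3}$ with $\kappa\in\R$, and $\nabla'=(\pa_1,\pa_2,\ri\kappa)$. The permittivity matrix $\epsilon$ and the tensor $\chi$ are periodic with respect to a lattice $\Lambda\subset\R^d$ with reciprocal lattice $\Lambda^*$. A \emph{gap soliton} is a nonzero distributional solution $u\in L^2\cap L^\infty$ with $\omega$ in a spectral gap. Two of them are \emph{distinct} if they are not related by a lattice translation and a constant phase factor.

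The envelope approximation of gap solitons of \eqref{eq} was derived formally in \cite{DD} and proved by Dohnal and Romani \cite{DR}. They take $d=2$, $\kappa\ne0$, even coefficients, a scalar $\epsilon\in W^{2,\infty}$, simple eigenvalues at the edge and an almost everywhere simple band. For every $\PT$-symmetric non-degenerate envelope they obtain a gap soliton and an $O(\eps)$ error bound in $H^2$, which they expect to be optimal. The corresponding results for the Gross--Pitaevskii equation \cite{DPS,DU,IW,DP} also rely on a reflection symmetry, which removes the kernel of the linearized envelope equation. Variational methods need no such symmetry. They give gap solitons of scalar equations \cite{HKS,Pankov}, and solutions of the two-dimensional Maxwell problem for asymptotically constant $\epsilon$ with $\omega^2\epsilon<\kappa^2$ \cite{MR}, but these works do not identify an envelope. Our aim is to justify the approximation without symmetry and, as far as this is possible, without non-degeneracy.

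Let $\omega_*>0$ be a gap edge and let
\begin{equation}\label{omega}
\omega=\omega_*+\Omega\eps^2,\qquad 0<\eps\ll1,
\end{equation}
where $\Omega\in\{-1,1\}$ points into the gap. Let $u_j(x)=p_j(x)e^{\ri\kj\cdot x}$, $j=1,\dots,N$, with periodic $p_j$, be a basis of the Bloch waves of frequency $\omega_*$. A wave vector is repeated according to its multiplicity. We write $\M$ for the mean value over $\R^d$ and normalize $\M[\epsilon u_j\cdot\overline{u_l}]=\delta_{jl}$. The dot product is bilinear. The envelope ansatz is
\[
(U_\eps A)(x):=\eps\sum_{j=1}^NA_j(\eps x)u_j(x),
\]
and the CMEs for $A\in H^1(\R^d,\C^N)$ are
\begin{equation}\label{CME}
A+\cD(-\ri\nabla)A+\Omega\,\cN(A)=0,\qquad \cN_j(z):=\frac{\omega_*}2\,\M\Big[F\Big(\cdot,\sum_lz_lu_l\Big)\cdot\overline{u_j}\Big].
\end{equation}
Here $\cD(\xi)$ is a positive definite Hermitian matrix, quadratic in $\xi\ne0$, which is defined in \eqref{h}. If the edge eigenvalues are simple and belong to the band $\omega_{n_*}$, then $\cD(\xi)=\diag\big(-\frac\Omega2\xi^{\mathsf T}\nabla^2\omega_{n_*}(\kj)\xi\big)$. In that case \eqref{CME} is the system of \cite{DD,DR}, up to the normalization of the $u_j$. We put
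\[
\Phi_*(z):=-\tfrac\Omega4\Real\big(\cN(z)\cdot\overline z\big),\qquad z\in\C^N.
\]

For $R\in\Lambda$ let $\rho(R):=\diag(e^{-\ri\kj\cdot R})$. Let $\Theta$ be the compact abelian group obtained as the closure of $\{e^{\ri\varphi}\rho(R):\varphi\in\R,\ R\in\Lambda\}$. The group $G:=\R^d\times\Theta$ acts by $A\mapsto gA(\cdot-y)$ and preserves \eqref{CME}. Finally, $\PT v:=\overline{v(-\,\cdot)}$.

\begin{defn}
A nonzero solution $A$ of \eqref{CME} is \emph{non-degenerate} if the kernel of the real linearization at $A$ is spanned by $\pa_1A,\dots,\pa_dA$ and $\ri A$. A \emph{non-degenerate manifold} is a nonempty, $G$-invariant, smooth, finite-dimensional submanifold $Z\subset H^1\setminus\{0\}$ of solutions, compact modulo translations, such that this kernel equals $T_AZ$ at every $A\in Z$. A \emph{ground state} is a nonzero solution with the least value of $\int(A+\cD(-\ri\nabla)A)\cdot\overline A$.
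\end{defn}

Assumptions (A1)--(A3), the losslessness condition (L) and the symmetry condition (PT) are stated in Sec.~\ref{S:ass}. The space $X\subset L^2\cap L^\infty$ is defined in Sec.~\ref{S:spaces}. It is $H^2(\R^d)$ for coefficients as in \cite{DR}, and a piecewise H\"older space for coefficients with jumps. Note that $\|U_\eps A\|_{L^2}$ is of order $\eps^{1-d/2}$.

\begin{thm}\label{T1}
Assume (A1)--(A3). In each of the following cases there is $c>0$ such that the assertion holds for all small $\eps>0$, with $\omega$ as in \eqref{omega}.
\begin{enumerate}[(i)]
\item Let (L) hold and let $Z$ be a non-degenerate manifold. Then \eqref{eq} has at least $d+1$ distinct gap solitons $u\in X$, each of which satisfies
\begin{equation}\label{main}
\|u\|_{L^\infty}\le c\,\eps,\qquad\|u-U_\eps B\|_X\le c\,\eps^{2-d/2}
\end{equation}
for some $B\in Z$. If $A$ is a non-degenerate solution, there are $d+1$ distinct gap solitons satisfying \eqref{main} with $B=A$.
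\item Let (PT) hold and let $B=\PT B\ne0$ solve \eqref{CME}. If the linearization at $B$ is injective on $\PT$-symmetric functions, then a $\PT$-symmetric gap soliton satisfies \eqref{main}.
\item If $k^{(1)},\dots,k^{(N)}$ are pairwise different, the solitons in (i) and (ii) also satisfy $\|u-U_\eps B\|_{L^2}\ge c^{-1}\eps^{2-d/2}$.
\end{enumerate}
\end{thm}

The second theorem makes no assumption on the solutions of the CMEs.

\begin{thm}\label{T2}
Assume (A1)--(A3) and (L). The following are equivalent:
\begin{enumerate}[(a)]
\item $\Phi_*(z)>0$ for some $z\in\C^N$;
\item the CMEs \eqref{CME} have a nonzero solution in $H^1$;
\item along some sequence $\eps\to0$, equation \eqref{eq} has gap solitons with $\|u\|_{L^\infty}=O(\eps)$.
\end{enumerate}
If they hold, then ground states exist, and there are $s\in(0,1]$ and $c>0$ with the following property. For every small $\eps>0$, equation \eqref{eq} has at least $d+1$ distinct gap solitons $u\in X$, each of which satisfies, for some ground state $B$,
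\begin{equation}\label{main2}
\|u\|_{L^\infty}\le c\,\eps,\qquad\|u-U_\eps B\|_X\le c\,\eps^{1-d/2+s}.
\end{equation}
\end{thm}

One might hope that every solution of the CMEs approximates a gap soliton, or at least that $s=1$ always works. Both statements are false, and (L) cannot be omitted.

\begin{thm}\label{T3}
Let $d=2$, $\kappa=1$, $\epsilon=I$, $\omega_*=1$ and $\Omega=-1$. For each of the following statements there is a smooth $\chi$ such that (A1)--(A3) and the statement hold.
\begin{enumerate}[(i)]
\item The CMEs have a $\PT$-symmetric non-degenerate solution, but (c) of Theorem~\ref{T2} fails.
\item (L) and (PT) hold, and the CMEs have a solution $A\neq0$ for which no sequence of gap solitons with $\eps\to0$ satisfies $\|u\|_{L^\infty}=O(\eps)$ and $\|u-U_\eps A\|_{L^2}\to0$.
\item (L) and (PT) hold and ground states exist, but \eqref{main2} with $X=H^2$ and $s=1$ holds along no sequence $\eps\to0$.
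\end{enumerate}
\end{thm}

\begin{remark}
Theorem~\ref{T1}(ii) contains \cite[Theorem 1.1]{DR}, because $\pa_lB$ and $\ri B$ are $\PT$-antisymmetric. Part (iii) proves the optimality expected in \cite[Remark 2]{DR}. Manifolds are needed in part (i) for the following reason. If, say, $N=2$ and $\dim\Theta=2$, then every solution with two nonzero components is degenerate in the sense of \cite{DR}.
\end{remark}

\begin{remark}
For $F=\chi_0(x)|u|^2u$ with $\chi_0>0$, condition (a) holds exactly when $\Omega=-1$. Solitons of amplitude $O(\eps)$ thus bifurcate from every upper gap edge satisfying (A3), and from no such lower edge. We do not treat interfaces with corners or edges violating (A3), and the exponent $s$ is not explicit.
\end{remark}

\begin{remark}
We factorize the singular part of the resolvent, in the spirit of the threshold approximations of Birman and Suslina \cite{BS}. This turns \eqref{eq} into a $C^1$-small perturbation of the CMEs on a fixed Hilbert space, and the perturbation retains the lattice symmetry. Modulo the lattice, the translations form a torus, on which the reduced energy must have critical points. The force that pins the soliton to the lattice therefore never has to be computed. The reduction to a critical manifold follows the scheme of \cite{AM}, and the category argument that of \cite{BC}.
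\end{remark}

Sec.~\ref{S:lin} collects the linear tools and Sec.~\ref{S:ass} the assumptions. Theorems~\ref{T1} and~\ref{T2} are proved in Sec.~\ref{S:proof}, and Theorem~\ref{T3} in Sec.~\ref{S:ex}. Three auxiliary proofs are placed in the Appendix.

\section{Function Spaces, Spectrum and Linear Estimates}\label{S:lin}

Throughout, $\epsilon$ is real symmetric, bounded and uniformly positive definite. Constants $C,c>0$ do not depend on $\eps$. The Fourier transform is unitary, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\subsection{Function Spaces}\label{S:spaces}
We consider two classes of coefficients, each with its own local space $Y(O)$ on bounded open sets $O$.
\begin{enumerate}
\item[(R1)] $\epsilon\in W^{2,\infty}$ and $\chi\in H^2_{\rm loc}$. Then $Y(O):=H^2(O)$.
\item[(R2)] There is a $\Lambda$-periodic, closed, embedded $C^{1,\gamma}$ hypersurface $\Sigma$, $0<\gamma\le1$, possibly empty, such that $\epsilon$ and $\chi$ are bounded and uniformly $\alpha$-H\"older on the components of $\R^d\setminus\Sigma$. Decreasing $\alpha$, we assume $0<\alpha\le\gamma/(1+\gamma)$. The norm of $Y(O)$ is the supremum norm plus the $\alpha$-H\"older seminorm over pairs of points of $O$ lying in the same component.
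\end{enumerate}
Fix an open ball $O$ containing the closure of a periodicity cell. Set $Y:=Y(O)$ and
\[
\|v\|_{X^p}:=\big\|(\|v\|_{Y(O+R)})_{R\in\Lambda}\big\|_{\ell^p},\quad 2\le p\le\infty,\qquad X:=X^2.
\]
The space $Y$ is an algebra, embeds into $L^\infty(O)$, and contains $C^2(\overline O)$ and the entries of $\epsilon,\epsilon^{-1},\chi$. Hence
\begin{equation}\label{alg}
\|v\|_{L^p}\le C\|v\|_{X^p}\le C\|v\|_X,\qquad\|v_1v_2v_3\|_X\le C\|v_1\|_{X^6}\|v_2\|_{X^6}\|v_3\|_{X^6}.
\end{equation}
If $\widehat b$ is supported in $\{|\xi|\le1/\eps\}$, $q\in Y$ is periodic and $k$ is fixed, then
\begin{equation}\label{band}
\|b(\eps\,\cdot)\,q\,e^{\ri k\cdot x}\|_{X^p}\le C\eps^{-d/p}\|b\|_{L^p}\|q\|_Y.
\end{equation}
Indeed, $\phi=b(\eps\,\cdot)$ equals its convolution with a fixed Schwartz function. Thus $\|\phi\|_{C^2(O+R)}\le C\int\langle x-R\rangle^{-d-1}|\phi|\,dx$, and Young's inequality gives \eqref{band}.

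\subsection{Spectrum and Bloch Transformation}
The operator $\cA:=\epsilon^{-1}L$ with domain $\{v\in L^2:Lv\in L^2\}$ is self-adjoint in $L^2_\epsilon$, the space $L^2(\R^d,\C^3)$ with inner product $\int\epsilon v\cdot\overline w$. The Bloch transformation writes $v=(2\pi)^{-d/2}\int\widetilde v(x,k)e^{\ri k\cdot x}dk$, where the integral is over a cell of $\Lambda^*$ and $\widetilde v(\cdot,k)$ is periodic. It is unitary if the periodic fields carry the inner product $\M[\epsilon p\cdot\overline q]$, whose norm we denote by $\|\cdot\|_\#$. It decomposes $\cA$ into the operators
\[
\cA_k=\epsilon^{-1}\nabla_k'\times\nabla_k'\times,\qquad\nabla_k':=e^{-\ri k\cdot x}\nabla'e^{\ri k\cdot x}.
\]
The nonzero spectrum of $\cA_k$ is discrete. Indeed, it equals the nonzero spectrum of $\nabla'_k\times\epsilon^{-1}\nabla'_k\times$ on divergence-free periodic fields, and the form domain of this operator lies in $H^1_{\rm loc}$. The form of $\cA_k$ is polynomial in $k$ and has a fixed domain. Its resolvent and its Riesz projections are therefore real analytic in $k$ \cite[Ch.~VII, \S4]{Kato}.

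\subsection{Regularity and Averaging}
\begin{lem}\label{L:reg}
Assume (R1) or (R2), and let $O_1\Subset O_2$ be balls. If $v,Lv\in L^2(O_2)$, $g\in Y(O_2)$ and $\nabla'\cdot(\epsilon v+g)=0$, then
\[
\|v\|_{Y(O_1)}\le C\big(\|v\|_{L^2(O_2)}+\|Lv\|_{L^2(O_2)}+\|g\|_{Y(O_2)}\big).
\]
Consequently $\|v\|_X\le C(\|v\|_{L^2}+\|Lv\|_{L^2}+\|g\|_X)$ if the hypotheses hold on $\R^d$.
\end{lem}
The proof is in the Appendix.

\begin{lem}\label{L:av}
Let $\vartheta=qe^{\ri k\cdot x}$ with $q$ bounded and periodic. For $g\in W^{1,1}(\R^d)$,
\[
\Big|\int\big(\vartheta(y/\eps)-\M[\vartheta]\big)g(y)\,dy\Big|\le C\eps\|\nabla g\|_{L^1}.
\]
\end{lem}
\begin{proof}
Fourier series give a solution of $\Delta\psi=\vartheta-\M[\vartheta]$ with $\psi e^{-\ri k\cdot x}$ periodic. By $W^{2,p}$ regularity $\nabla\psi$ is bounded. Now integrate by parts.
\end{proof}

\section{Assumptions}\label{S:ass}
\begin{enumerate}
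\item[(A1)] $\epsilon$ and $\chi$ are $\Lambda$-periodic. The matrix $\epsilon$ is real symmetric and uniformly positive definite, and $\chi$ may be complex.
\item[(A2)] (R1) or (R2) holds.
\item[(A3)] $\omega_*>0$, and $(\omega_*+\Omega\tau)^2\notin\bigcup_k\sigma(\cA_k)$ for all small $\tau>0$. The level set $W_{\omega_*}:=\{k\in\R^d/\Lambda^*:\omega_*^2\in\sigma(\cA_k)\}$ is finite and nonempty, and $\dist(\omega_*^2,\sigma(\cA_k))\ge c\dist(k,W_{\omega_*})^2$.
\end{enumerate}
For simple eigenvalues the last inequality says that the Hessians $\nabla^2\omega_{n_*}(\kj)$ are definite, as assumed in \cite{DR}. The two structural conditions are:
\begin{enumerate}
\item[(L)] There is a real function $\Phi(x,u)$ with $D_u\Phi(x,u)\zeta=\Real(F(x,u)\cdot\overline\zeta)$ for all $\zeta\in\C^3$.
\item[(PT)] $\epsilon(-x)=\epsilon(x)$ and $\chi(-x)=\overline{\chi(x)}$. In this case the $u_j$ are chosen $\PT$-symmetric, which is possible because $\PT$ is an antiunitary involution commuting with each $\cA_k$.
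\end{enumerate}

\begin{remark}
In the model of \cite{DR} one may take $\chi_{abcl}$ real and symmetric in $a,b,c$. Then (L) is equivalent to the absence of gain and loss, $\Imag(F\cdot\overline u)\equiv0$. To see this, fix four indices and let $s_i$ be the entry of $\chi$ with the $i$-th of them in the last slot. Reality of $F\cdot\overline u$ means $s_1+s_2=s_3+s_4$ for every ordering of the indices. This forces $\chi$ to be totally symmetric, and (L) follows with $\Phi=\frac14F\cdot\overline u$. Conversely, under (L) the phase invariance of $\Phi$ gives $\Imag(F\cdot\overline u)=0$.
\end{remark}

We now define $\cD$. For $k$ near $W_{\omega_*}$ let $P(k)$ be the Riesz projection of $\cA_k$ for the eigenvalues near $\omega_*^2$. Apply the Gram--Schmidt procedure to the vectors $P(\kj+\eta)p_j$, separately for each point of $W_{\omega_*}$. This gives real analytic orthonormal frames $p_j(\eta)$ with $p_j(0)=p_j$ and
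\begin{equation}\label{frame}
\cA_{\kj+\eta}\,p_j(\eta)=\sum_lh_{lj}(\eta)p_l(\eta).
\end{equation}
The matrix $h(\eta)$ is Hermitian and analytic, and $h_{lj}=0$ if $k^{(l)}\ne\kj$. Under (PT) the frames are $\PT$-symmetric and $h$ is real. By (A3) we have $h(0)=\omega_*^2I$ and $\Omega(\omega_*^2-h(\eta))\ge c|\eta|^2$ for small $\eta$. The linear Taylor term therefore vanishes, and
\begin{equation}\label{h}
\Omega\big(\omega_*^2-h(\eta)\big)=2\omega_*\cD(\eta)+O(|\eta|^3),\qquad\cD(\eta)\ge c|\eta|^2,
\end{equation}
with $\cD$ homogeneous of degree two.

Identity \eqref{frame} extends, in the sense of distributions, to small complex $\eta$. Since $h(\eta)$ is invertible, it implies $\nabla'\cdot(\epsilon p_j(\eta)e^{\ri(\kj+\eta)\cdot x})=0$. Lemma~\ref{L:reg} then bounds $p_j(\eta)$ in $Y$ uniformly on a complex polydisc. Closed balls of $Y$ are convex and closed in $L^2(O)$, so Cauchy's formula gives, for a small $\delta\in(0,1)$,
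\begin{equation}\label{taylor}
p_j(\eta)=\sum_{\nu\in\mathbb N_0^d}\eta^\nu p_{j,\nu},\qquad\|p_{j,\nu}\|_Y\le C(2\delta)^{-|\nu|}.
\end{equation}
We fix $\delta$ so small that the balls of radius $\delta$ around the points of $W_{\omega_*}$ are disjoint, that the above holds on them, and that on them the remaining spectrum of $\cA_k$ stays away from $\omega_*^2$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S:proof}

Let $m_0(\xi):=I+\cD(\xi)$. We write $\HH$ for $H^1(\R^d,\C^N)$ with the inner product $(a,b):=\Real\int m_0\widehat a\cdot\overline{\widehat b}$ and the norm $\|\cdot\|$. Matrix functions of $\xi$ act as Fourier multipliers. The CMEs read
\[
a=\cK_0(a):=-\Omega\,m_0^{-1}\cN(a).
\]
Since $H^1\subset L^6$ and $H^2$ is an algebra, bounded sets of solutions are bounded in every $H^n$. The derivative $\cK_0'(a)$ is compact on $\HH$, because multiplication by an $L^3$ function is compact from $H^1$ to $H^{-1}$. We put $f(u):=\epsilon^{-1}F(\cdot,u)$, so that \eqref{eq} reads $u=\omega^2(\cA-\omega^2)^{-1}f(u)$.

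\subsection{Lyapunov--Schmidt Decomposition}
Let $\Pi$ be the Fourier projection onto $\{|\xi|<\delta/\eps\}$ and define
\[
(Va)(x):=\frac{\eps}{(2\pi)^{d/2}}\sum_j\int_{|\xi|<\delta/\eps}\widehat a_j(\xi)\,p_j(\eps\xi)(x)\,e^{\ri(\kj+\eps\xi)\cdot x}d\xi.
\]
The operator $\eps^{d/2-1}V:L^2\to L^2_\epsilon$ is a partial isometry with initial projection $\Pi$, and $\cA V=Vh(\eps\xi)$. Its final projection $P=\eps^{d-2}VV^*$ commutes with $\cA$. The fibre of $P$ is $P(k)$ if $\dist(k,W_{\omega_*})<\delta$, and zero otherwise. For $|\xi|<\delta/\eps$ set
\[
m_\eps(\xi):=\frac{\Omega\,\omega_*}{2\omega^2\eps^2}\big(\omega^2-h(\eps\xi)\big),\qquad S(\xi):=m_\eps(\xi)^{-1/2}m_0(\xi)^{1/2},
\]
and let $S(\xi):=0$ otherwise. By \eqref{omega} and \eqref{h}, $c\langle\xi\rangle^2\le m_\eps\le C\langle\xi\rangle^2$ and $|m_\eps-m_0|\le C\eps\langle\xi\rangle^3$ on this ball. The square root is Lipschitz on compact sets of positive definite matrices. Applying this to $\langle\xi\rangle^{-2}m_\eps$ and $\langle\xi\rangle^{-2}m_0$, we obtain
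\begin{equation}\label{S}
|S(\xi)-I|\le C\min\{1,\eps\langle\xi\rangle\}\qquad\text{for all }\xi\in\R^d.
\end{equation}
Define $T:=VS:\HH\to L^2_\epsilon$. Its adjoint is $T^*=m_0^{-1}S^*V^*$, so $TT^*=Vm_\eps^{-1}V^*$. This yields the exact formula
\begin{equation}\label{res}
\omega^2(\cA-\omega^2)^{-1}=\mu\,TT^*+\cR,\qquad\mu:=-\tfrac12\Omega\,\omega_*\eps^{d-4},\qquad\cR:=\omega^2(\cA-\omega^2)^{-1}(I-P).
\end{equation}
Hence $u\in L^2\cap L^\infty$ solves \eqref{eq} if and only if
\begin{equation}\label{sys}
u=Ta+w,\qquad w=\cR f(u),\qquad a=\mu\,T^*f(u).
\end{equation}

\begin{lem}\label{L:T}
The operator $\cR$ is bounded on $L^2$ and on $X$, uniformly in $\eps$. Moreover,
\begin{align}
&\|Ta\|_X\le C\eps^{1-d/2}\|a\|,\qquad\|Ta\|_{X^6}\le C\eps^{1-d/6}\|a\|,\label{T-1}\\
&\|Ta-U_\eps a\|_{L^2}\le C\eps^{2-d/2}\|a\|,\qquad\|Ta-U_\eps a\|_X\le C\eps^{2-d/2}\|a\|_{H^4},\label{T-2}\\
&\|Ta\|_{L^\infty}\le C\eps\|a\|_{H^2},\qquad\|T^*g\|_{H^2}\le C\eps^{1-d/2}\|g\|_{L^2}.\label{T-3}
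\end{align}
\end{lem}
\begin{proof}
The $L^2$ bound for $\cR$ follows fibrewise from (A3) and the choice of $\delta$. For $v=\cR g$ we have $Lv=\omega^2\epsilon(v+g-Pg)$. Also $\nabla'\cdot(\epsilon Pg)=0$, since $Pg$ lies in the range of $\cA$. Thus $\nabla'\cdot(\epsilon v+\epsilon g)=0$, and Lemma~\ref{L:reg} gives the bound on $X$.

By \eqref{taylor},
\[
Va=\eps\sum_{j,\nu}\big((\eps\xi)^\nu\Pi a_j\big)(\eps\,\cdot)\;p_{j,\nu}\,e^{\ri\kj\cdot x},
\]
and the terms with $\nu=0$ add up to $U_\eps\Pi a$. We estimate each term by \eqref{band}, using $|(\eps\xi)^\nu|\le\delta^{|\nu|-1}\eps|\xi|$ for $\nu\neq0$. This gives $\|Va\|_X\le C\eps^{1-d/2}\|a\|_{L^2}$ and $\|Va-U_\eps\Pi a\|_X\le C\eps^{2-d/2}\|a\|$. With \eqref{S} we obtain the first bound in \eqref{T-1}, and also
\[
\|Ta-U_\eps\Pi a\|_X\le C\eps^{2-d/2}\|a\|.
\]
The second bound in \eqref{T-1} follows from this and \eqref{band} with $p=6$, because $2-d/2\ge1-d/6$. For \eqref{T-2} it remains to estimate $U_\eps(I-\Pi)a$. In $L^2$ use $\|(I-\Pi)a\|_{L^2}\le C\eps\|a\|$. In $X$ use $H^4\subset C^2$ and $\|((I-\Pi)a)(\eps\,\cdot)\|_{H^4}\le C\eps^{4-d/2}\|a\|_{H^4}$. Finally, \eqref{T-3} follows from $\|Ta\|_{L^\infty}\le C\eps\|\widehat a\|_{L^1}$ and the formula for $T^*$.
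\end{proof}

The group $\Gamma:=\Lambda\times U(1)$ acts on fields by $u\mapsto e^{\ri\varphi}u(\cdot-R)$, and on $\HH$ by
\[
a\mapsto e^{\ri\varphi}\rho(R)\,a(\cdot-\eps R).
\]
The operators $T$ and $U_\eps$ intertwine these two actions, and $\cR$ and $f$ commute with the first. Under (PT) all four maps also commute with $\PT$. On $\HH\setminus\{0\}$ the action of $\Gamma$ is smooth, isometric, free and proper.

\subsection{Component $w$}
From now on $a$ ranges over a ball $\{\|a\|<\varrho\}$, where $\varrho$ is arbitrary but fixed and $\eps$ is small depending on $\varrho$. Put $\lambda:=\eps^{1-d/6}$. By \eqref{alg} and Lemma~\ref{L:T}, the map $w\mapsto\cR f(Ta+w)$ has norm at most $C\lambda^3$ and Lipschitz constant at most $C\lambda^2$ on $\{\|w\|_X\le\lambda\}$. So it has a unique fixed point $w(a)$ there. This fixed point is smooth in $a$ by the implicit function theorem. Set $u(a):=Ta+w(a)$. From $w(0)=0$ and $w'=\cR f'(u)(T+w')$ we get
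\begin{equation}\label{w}
\|w'(a)b\|_X\le C\eps^{3-d/2}\|b\|,\qquad\|w(a)\|_X\le C\eps^{3-d/2}\|a\|.
\end{equation}
Since $w(a)$ is the limit of the Picard iterates starting from $0$, the map $w$ inherits the symmetries listed above.

\subsection{Perturbed CMEs}
The remaining equation in \eqref{sys} is
\begin{equation}\label{red}
a=\cK_\eps(a):=\mu\,T^*f(u(a)).
\end{equation}

\begin{lem}\label{L:red}
The map $\cK_\eps$ is smooth and $\Gamma$-equivariant, and it commutes with $\PT$ under (PT). Moreover,
\[
\sup_{\|a\|<\varrho}\big(\|\cK_\eps(a)-\cK_0(a)\|+\|\cK'_\eps(a)-\cK'_0(a)\|\big)\le C\eps.
\]
Under (L), $I-\cK_\eps$ is the gradient of a $\Gamma$-invariant functional $E_\eps$. It differs by $O(\eps)$ in $C^2$ from
\[
E_0(a):=\tfrac12\|a\|^2-J(a),\qquad J(a):=\int\Phi_*(a).
\]
\end{lem}
\begin{proof}
Say that $v$ \emph{represents} $b\in\HH$ if $\|v\|_{L^6}\le C\lambda\|b\|$ and $\|v-U_\eps b\|_{L^2}\le C\eps^{2-d/2}\|b\|$. By Lemma~\ref{L:T} and \eqref{w}, $u(a)$ represents $a$, and each of $U_\eps b$, $Tb$ and $u'(a)b$ represents $b$. Let $F[\cdot,\cdot,\cdot]$ and $\cN[\cdot,\cdot,\cdot]$ be the real-trilinear forms defined by the tensor in \eqref{eq}. We claim that if $v_i$ represents $b_i$ for $i=1,\dots,4$, then
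\begin{equation}\label{quad}
\mu\int F[v_1,v_2,v_3]\cdot\overline{v_4}=-\Omega\int\cN[b_1,b_2,b_3]\cdot\overline{b_4}+O(\eps)\prod_i\|b_i\|.
\end{equation}
First replace the $v_i$ by $U_\eps b_i$, one at a time. By H\"older's inequality with exponents $(2,6,6,6)$, each replacement costs $C\eps^{d-4}\eps^{2-d/2}\lambda^3\prod\|b_i\|=C\eps\prod\|b_i\|$. After the substitution $y=\eps x$, the integral is a finite sum of terms $\int\vartheta(y/\eps)g(y)\,dy$. Here $\vartheta$ is as in Lemma~\ref{L:av}, and $g$ is a product of one component of each of $b_1,b_2,\overline{b_3},\overline{b_4}$. Since $\|\nabla g\|_{L^1}\le C\prod\|b_i\|$, that lemma proves \eqref{quad}. Now $(\cK_\eps(a),b)=\mu\Real\int F(u(a))\cdot\overline{Tb}$. Applying \eqref{quad} to this expression and to its derivative in $a$ gives the estimate.

Under (L), normalize $\Phi(x,0)=0$ and put
\[
E_\eps(a):=\tfrac12\|a\|^2-\mu\int\Big(\Phi(x,u(a))-\tfrac12\Real F(x,u(a))\cdot\overline{w(a)}\Big)dx.
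\]
Since $w=\cR f(u)$ and $\cR$ is self-adjoint in $L^2_\epsilon$, the derivative of $\frac12\Real\int F\cdot\overline w$ in the direction $b$ is $\Real\int F\cdot\overline{w'b}$. This cancels the contribution of $w'$ to the derivative of $\int\Phi$. Hence $\nabla E_\eps=I-\cK_\eps$. Also $\nabla E_0=I-\cK_0$ and $E_\eps(0)=E_0(0)=0$, which completes the proof.
\end{proof}

\subsection{Approximation Error}
\begin{lem}\label{L:err}
Let $a\neq0$ solve \eqref{red} and let $B$ solve \eqref{CME}, with $\|a\|,\|B\|<\varrho$. Then $u=u(a)$ is a gap soliton, and
\[
\|u\|_{L^\infty}\le C\eps,\qquad\|u-U_\eps B\|_X\le C\eps^{1-d/2}\big(\eps+\|a-B\|\big).
\]
Different $\Gamma$-orbits of solutions of \eqref{red} give distinct gap solitons.
\end{lem}
\begin{proof}
The field $u$ satisfies \eqref{sys}. The relation $a=\mu T^*f(u)$ recovers $a$ from $u$ equivariantly. This proves $u\ne0$ and the last assertion. By \eqref{T-3}, $\|a\|_{H^2}\le C\eps^{d-4}\eps^{1-d/2}\lambda^3=C$, so $\|u\|_{L^\infty}\le C\eps+C\|w\|_X\le C\eps$. The second estimate follows from $u-U_\eps B=w+T(a-B)+(T-U_\eps)B$ together with \eqref{T-1}, \eqref{T-2} and \eqref{w}.
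\end{proof}

\subsection{Non-Degenerate Envelopes: Theorem \ref{T1}(i), (ii)}
We use the Lusternik--Schnirelmann theorem \cite{Palais} in the following form. Let $\Psi$ be smooth and bounded below on a Riemannian Hilbert manifold $\mathcal M$, and let $\ell<\ell'$. Suppose that $\{\Psi\le\ell'\}$ is complete and that the Palais--Smale condition holds on it. Then $\{\Psi\le\ell\}$ contains at least ${\rm cat}_{\mathcal M}\{\Psi\le\ell\}$ critical points. The following lemma is proved in the Appendix.

\begin{lem}\label{L:cat}
For every $A\in\HH\setminus\{0\}$, the category of $GA/\Gamma$ in $(\HH\setminus\{0\})/\Gamma$ is at least $d+1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
For $B\in Z$ let $\pi_B$ be the orthogonal projection onto $T_BZ$. The operator $I-\cK_0'(B)$ is self-adjoint and Fredholm with kernel $T_BZ$, so it is invertible on $(T_BZ)^\perp$. Translations are isometries and $Z$ is compact modulo translations. Hence these inverses and the derivatives $D\pi_B$ are uniformly bounded, and $Z$ has a tubular neighbourhood of fixed width. By Lemma~\ref{L:red} and the contraction principle, the problem
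\[
(I-\pi_B)\nabla E_\eps(B+b)=0,\qquad\pi_Bb=0
\]
has a unique solution $b=b(B)$ in a ball of fixed small radius, and $\|b(B)\|\le C\eps$. The map $b$ is smooth and $\Gamma$-equivariant.

Thus $\Psi(B):=E_\eps(B+b(B))$ is a smooth function on the compact manifold $Z/\Gamma$. By Lemma~\ref{L:cat} it has at least $d+1$ critical points. Let $B$ be one of them and let $g:=\nabla E_\eps(B+b(B))\in T_BZ$. Differentiating $\pi_Bb(B)=0$ gives $\pi_BDb[g]=-D\pi_B[g]\,b$. Therefore
\[
0=D\Psi(B)g=(g,g+Db[g])=(1+O(\eps))\|g\|^2.
\]
So $a=B+b(B)$ solves \eqref{red}. Inside the tubular neighbourhood $a$ determines $B$, so the resulting orbits are different. Lemma~\ref{L:err} gives \eqref{main}.

Now let $A$ be a non-degenerate solution. It lies in every $H^n$, and $G$ acts properly, so $Z=GA$ is a smooth submanifold. Its tangent space at $A$ lies in the kernel and contains $\pa_lA$ and $\ri A$. Hence $Z$ is a non-degenerate manifold.

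It remains to arrange $B=A$. Let $\Theta_0$ be the identity component of $\Theta$. For $\Xi$ in its Lie algebra, non-degeneracy gives $\Xi A=y\cdot\nabla A+\ri tA$ with $y\in\R^d$, $t\in\R$. Multiplying by $\overline A$ and taking real parts, we find $y\cdot\nabla|A|^2=0$, so $y=0$. Hence $\Theta_0A=U(1)A$. Moreover $\Theta=\Theta_0\rho(\Lambda)$, and $\Lambda':=\rho^{-1}(\Theta_0)$ has finite index in $\Lambda$. Every $B\in GA$ can therefore be moved by an element of $\Gamma$ to some $A(\cdot-y)$ with $|y|\le C\eps$. The same element moves $a$ to a solution of \eqref{red} within distance $C\eps$ of $A$. Lemma~\ref{L:err} now applies with $B=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
The maps $\cK_\eps$ and $\cK_0$ preserve the real subspace of $\PT$-symmetric elements of $\HH$. On this subspace $I-\cK_0'(B)$ is injective, hence invertible by the Fredholm alternative. Lemma~\ref{L:red} and the contraction principle give a $\PT$-symmetric solution of \eqref{red} with $\|a-B\|\le C\eps$. Apply Lemma~\ref{L:err}.
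\end{proof}

\subsection{Optimality: Theorem \ref{T1}(iii)}
Let $q_j(\eta):=P(\kj+\eta)p_j$. We first show that $\nabla_\eta q_j(0)\ne0$. Suppose the contrary. Differentiating $\nabla'_{\kj+\eta}\cdot(\epsilon q_j(\eta))=0$ at $\eta=0$ gives $(\epsilon p_j)_l=0$ for $l\le d$. If $d=3$, then $p_j=0$. If $d=2$ and $\kappa\ne0$, the divergence condition gives $(\epsilon p_j)_3=0$, so again $p_j=0$. If $d=2$ and $\kappa=0$, the third component of the eigenvalue equation is
\[
-(\nabla+\ri\kj+\ri\eta)^2(q_j(\eta))_3=h_{jj}(\eta)(\epsilon q_j(\eta))_3.
\]
Differentiating it and using $\nabla h(0)=0$, we get $(\nabla+\ri\kj)(p_j)_3=0$. The equation at $\eta=0$ then gives $(\epsilon p_j)_3=0$. In every case $p_j=0$, which is a contradiction.

Now $(I-P(\kj+\eta))p_j=-\eta\cdot\nabla q_j(0)+O(|\eta|^2)$. We apply the Bloch transformation to $U_\eps\Pi B$ and use $\|U_\eps(I-\Pi)B\|_{L^2}\le C\eps^{3-d/2}$. This gives
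\[
\|(I-P)U_\eps B\|_{L^2_\epsilon}=\eps^{2-d/2}\big(n(B)+O(\eps)\big),\qquad n(B)^2:=\sum_j\int|\widehat B_j(\xi)|^2\|\xi\cdot\nabla q_j(0)\|_\#^2\,d\xi.
\]
The function $n$ is continuous, translation invariant and positive on $\HH\setminus\{0\}$. So it has a positive lower bound on $Z$. On the other hand, $(I-P)u=w$ is $O(\eps^{3-d/2})$ in $L^2$ by \eqref{w}. Since $I-P$ is an orthogonal projection in $L^2_\epsilon$, the lower bound follows.\qed

\subsection{Ground States: Existence in Theorem \ref{T2}}
A nonzero solution of \eqref{CME} satisfies $\|A\|^2=4J(A)$, so (b) implies (a). Assume (a). Testing with $z$ times a real function shows that $J_*:=\sup_{\|e\|=1}J(e)>0$.

Maximizing sequences $(e_n)$ are relatively compact modulo translations. Indeed, they do not tend to zero in $L^4$. By Lions' lemma \cite{Lions}, a translated subsequence converges weakly and almost everywhere to some $e\ne0$. The Brezis--Lieb lemma \cite{BL} then gives
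\[
J_*=J(e)+\lim J(e_n-e)\le J_*\big(\|e\|^4+(1-\|e\|^2)^2\big).
\]
So $\|e\|=1$ and the convergence is strong.

For a maximizer $e$, the function $(4J_*)^{-1/2}e$ solves \eqref{CME}. Every nonzero solution satisfies $\|A\|^2\le4J_*\|A\|^4$. Hence the set $\cG$ of ground states consists exactly of the functions $(4J_*)^{-1/2}e$. It is nonempty, $G$-invariant and compact modulo translations. It is also the set of solutions with $E_0=c_0:=1/(16J_*)$. In particular (b) holds. The next lemma is proved in the Appendix.

\begin{lem}\label{L:loj}
There are $r,C>0$ and $s\in(0,1]$ such that $\dist(a,\cG)\le C\|\nabla E_0(a)\|^s$ whenever $\dist(a,\cG)<r$.
\end{lem}

Let $\mathcal O:=\{e\in\HH:\|e\|=1,\ J(e)>J_*/2\}$, and fix $\varrho>2J_*^{-1/2}$. For $e\in\mathcal O$, the function $t\mapsto E_0(te)$ has the critical point $(4J(e))^{-1/2}$, where its second derivative is $-2$. By Lemma~\ref{L:red}, $t\mapsto E_\eps(te)$ has a unique nearby critical point $t(e)=(4J(e))^{-1/2}+O(\eps)$, and $t(e)$ is smooth in $e$. The function $\Psi(e):=E_\eps(t(e)e)$ is $\Gamma$-invariant and satisfies
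\[
\Big|\Psi(e)-\frac1{16J(e)}\Big|\le C_1\eps,\qquad\|D\Psi(e)\|=t(e)\,\|\nabla E_\eps(t(e)e)\|.
\]
Put $\ell:=c_0+C_1\eps$ and $\ell':=c_0+2C_1\eps$. The set $\{\Psi\le\ell\}$ contains the $G$-orbit of a maximizer. On $\{\Psi\le\ell'\}$ we have $J\ge J_*-C\eps$, so this set is closed in the unit sphere. By the compactness of maximizing sequences, $\dist(t(e)e,\cG)\to0$ uniformly on it as $\eps\to0$.

We verify the Palais--Smale condition on $\{\Psi\le\ell'\}/\Gamma$. Choose $r'>0$ such that $\|\cK_0'(a)-\cK_0'(A)\|\le\frac14$ whenever $A\in\cG$ and $\|a-A\|<2r'$. Let $\eps$ be so small that $\|\cK_\eps'-\cK_0'\|\le\frac14$ and $\dist(t(e)e,\cG)<r'$ on $\{\Psi\le\ell'\}$. For a Palais--Smale sequence $(e_n)$ put $a_n=t(e_n)e_n$, so that $a_n-\cK_\eps(a_n)\to0$. The quotient $\cG/\Gamma$ is compact. After applying elements of $\Gamma$ and passing to a subsequence, we may thus assume $\|a_n-A\|<2r'$ for one $A\in\cG$. On this ball $\cK_\eps-\cK_0'(A)$ is $\frac12$-Lipschitz, whence
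\[
\|a_n-a_m\|\le2\|\cK_0'(A)(a_n-a_m)\|+o(1).
\]
Since $\cK'_0(A)$ is compact, a subsequence converges.

The Lusternik--Schnirelmann theorem on $\mathcal O/\Gamma$ and Lemma~\ref{L:cat} now give $d+1$ different orbits of solutions $a=t(e)e$ of \eqref{red}, all close to $\cG$. They satisfy $\|\nabla E_0(a)\|\le C\eps$, so $\dist(a,\cG)\le C\eps^s$ by Lemma~\ref{L:loj}. Lemma~\ref{L:err} proves \eqref{main2}, and with it (c).

\subsection{Non-Existence in Theorem \ref{T2}}
It remains to show that (c) implies (a). Suppose that $\Phi_*\le0$, and let $u\in L^2$ solve \eqref{eq} with $\|u\|_{L^\infty}\le M\eps$. Constants may now depend on $M$, but no bound on $\|u\|_{L^2}$ is assumed. Define $a$ and $w$ by \eqref{sys}. Since $\|f(u)\|_{L^2}\le C\eps^2\|u\|_{L^2}$, Lemma~\ref{L:T} gives, for small $\eps$,
\[
\|u\|_{L^2}\le C\eps^{1-d/2}\|a\|,\qquad\|u-Ta\|_{L^2}+\|u-U_\eps a\|_{L^2}\le C\eps^{2-d/2}\|a\|.
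\]
Consequently
\[
\|a\|^2=\mu\Real\int F(u)\cdot\overline{Ta}=\mu\Real\int F(u)\cdot\overline u+O(\eps)\|a\|^2.
\]
Let $0\le\phi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $t\ge1$ put $b:=\phi(|a|/t)a$ and $\zeta(x):=\phi(|a(\eps x)|/t)$. Then $\|b\|\le C\|a\|$, $|b|\le2t$ and $U_\eps b=\zeta U_\eps a$. We modify the term $\mu\Real\int F(u)\cdot\overline u$ in three steps.
\begin{itemize}
\item The set $\{\zeta\ne1\}$ has measure at most $\eps^{-d}t^{-2}\|a\|^2$. So replacing $u$ by $\zeta u$ costs at most $Ct^{-2}\|a\|^2$.
\item Both $\zeta u$ and $U_\eps b$ are bounded by $Ct\eps$. So replacing $\zeta u$ by $U_\eps b$ costs at most $C\eps^{d-4}(t\eps)^2\eps^{1-d/2}\eps^{2-d/2}\|a\|^2=C\eps t^2\|a\|^2$.
\item By Lemma~\ref{L:av}, the resulting term equals $4J(b)+O(\eps t^2)\|a\|^2$.
\end{itemize}
Since $J(b)\le0$, the choice $t=\eps^{-1/4}$ gives $\|a\|^2\le C\eps^{1/2}\|a\|^2$. Hence $a=0$ and $u=0$ for small $\eps$. This completes the proof of Theorem~\ref{T2}.\qed

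\section{Proof of Theorem \ref{T3}}\label{S:ex}
Take $\Lambda=2\pi\mathbb Z^2$. The spectrum of $\cA$ is $\{0\}\cup[1,\infty)$, and (A3) holds with $W_{\omega_*}=\{0\}$. The Bloch waves at the edge are the first two coordinate vectors, and $\cD=\frac12|\xi|^2I$. In this section subscripts on $u$ denote components. The CMEs are
\[
-\Delta A_l+2A_l=\M[F_l(\cdot,(A_1,A_2,0))],\qquad l=1,2.
\]
Let $Q$ be the positive radial solution of $-\Delta Q+2Q=Q^3$ in $H^1(\R^2)$. It is non-degenerate, and it is the only ground state of the scalar equation up to translation and phase \cite{Weinstein,Kwong}. Since $\nabla'\cdot(u+F)=0$, equation \eqref{eq} implies
\begin{equation}\label{hom}
(-\Delta+1-\omega^2)u=\omega^2F+\nabla'(\nabla'\cdot F),\qquad1-\omega^2=2\eps^2-\eps^4.
\end{equation}
In particular,
\begin{equation}\label{u1}
\widehat u_1=\frac{(\omega^2-\xi_1^2)\widehat F_1-\xi_1\xi_2\widehat F_2-\xi_1\widehat F_3}{|\xi|^2+1-\omega^2}.
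\end{equation}

\paragraph{(i)} Let $F=(1+\cos x_1,\,0,\,\sin x_1)\,g$ with $g=|u_1|^2u_1$. Then $(Q,0)$ is a $\PT$-symmetric non-degenerate solution of the CMEs. Let $u\in L^2$ solve \eqref{eq} with $\|u\|_{L^\infty}\le M\eps$. Since $u_1\overline{F_1}$ is real, \eqref{u1} gives
\begin{equation}\label{id1}
\Imag\int m\,\widehat F_3\overline{\widehat F_1}\,d\xi=0,\qquad m(\xi):=\frac{\xi_1}{|\xi|^2+1-\omega^2},\qquad|m|\le C/\eps.
\end{equation}
Let $\widehat v=\psi\widehat u_1$, where $\psi\in C_c^\infty(\{|\xi|<1/12\})$ equals $1$ near $0$. Then $\|v\|_{L^\infty}\le C\eps$, and $\|u_1-v\|_{L^2}\le C\|g\|_{L^2}$ by \eqref{u1}. The function $g_0:=|v|^2v$ has Fourier support in $\{|\xi|<1/4\}$, and $\|g-g_0\|_{L^2}\le C\eps^2\|g\|_{L^2}$. Replacing $g$ by $g_0$ changes the integral in \eqref{id1} by at most $C\eps\|g\|_{L^2}^2$. It turns the integral into
\[
\frac1{4\ri}\int\big(m(\xi_1+1,\xi_2)-m(\xi_1-1,\xi_2)\big)|\widehat g_0|^2d\xi.
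\]
The bracket is at least $c>0$ on the support of $\widehat g_0$. Hence $\|g_0\|_{L^2}^2\le C\eps\|g\|_{L^2}^2$. For small $\eps$ this forces $g=0$, and so $u=0$.

\paragraph{(ii)} Let $F=(|u_1|^2u_1,|u_2|^2u_2,0)$. For each $z\in\R^2$, the pair $A=(Q,\ri Q(\cdot-z))$ solves the CMEs. As above, \eqref{u1} shows that every gap soliton satisfies
\[
\Imag\int\frac{\xi_1\xi_2}{|\xi|^2+1-\omega^2}\widehat F_2\overline{\widehat F_1}\,d\xi=0.
\]
Suppose that $\|u\|_{L^\infty}=O(\eps)$ and $\|u-U_\eps A\|_{L^2}\to0$. Then $\eps^{-3}F(u)(\cdot/\eps)\to(Q^3,\ri Q^3(\cdot-z),0)$ in $L^2$. Rescaling $\xi$ and passing to the limit, we get
\[
\int\frac{\xi_1\xi_2}{|\xi|^2+2}\,|\widehat{Q^3}(\xi)|^2\cos(z\cdot\xi)\,d\xi=0.
\]
As a function of $z$, the left side is the Fourier transform of a nonzero even integrable function. So the identity fails for some $z$.

\paragraph{(iii)} Let $\Phi=\frac14|u_1|^4+\frac12|u_1|^2|u_2|^2+|u_3|^2\Real(u_1\overline{u_2})$, that is,
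\[
F_1=(|u_1|^2+|u_2|^2)u_1+|u_3|^2u_2,\qquad F_2=|u_1|^2u_2+|u_3|^2u_1,\qquad F_3=2u_3\Real(u_1\overline{u_2}).
\]
Then $\Phi_*(z)=\frac18(|z|^4-|z_2|^4)$. Since $|\nabla|A||\le|\nabla A|$, the ground states are the functions $e^{\ri\varphi}(Q(\cdot-y),0)$. Suppose that \eqref{main2} holds with $s=1$ along a sequence $\eps\to0$. The coefficients are constant, so we may assume $B=(Q,0)$. Then $v:=\eps^{-1}u(\cdot/\eps)\in H^2$ is bounded in $L^\infty$, and $\|v-(Q,0,0)\|_{L^2}\le C\eps$. With $\nabla_\eps:=(\eps\pa_1,\eps\pa_2,\ri)$ and $F=F(v)$, we obtain from \eqref{hom}
\begin{equation}\label{v}
(-\Delta+2-\eps^2)v=\omega^2F+\nabla_\eps(\nabla_\eps\cdot F),\qquad\nabla_\eps\cdot(v+\eps^2F)=0.
\end{equation}
The first equation and the bound $\|F\|_{H^2}\le C\|v\|_{L^\infty}^2\|v\|_{H^2}$ give $\|v\|_{H^2}\le C+C\eps\|v\|_{H^2}$. So $v$ is bounded in $H^2$, and $v\to(Q,0,0)$ in $H^1\cap L^\infty$ by interpolation. The second equation gives $v_3/\eps\to\ri\pa_1Q$ in $L^2$. Therefore $g:=\eps^{-1}\nabla_\eps\cdot F\to\pa_1(Q^3)$ in $L^2$.

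Test the second component of the first equation in \eqref{v} with $v_1$, test its first component with $v_2$, and subtract the real parts. This yields
\[
\frac{\omega^2}{\eps^2}\int\Big(|v_3|^2(|v_1|^2-|v_2|^2)-|v_2|^2\Real(v_1\overline{v_2})\Big)=\Real\int g\,\overline{(\pa_2v_1-\pa_1v_2)}.
\]
We have $\int|v_2|^3|v_1|\le C\|v_2\|_{L^2}^2\|v_2\|_{L^\infty}=o(\eps^2)$. The limit of the identity is thus
\[
\int Q^2(\pa_1Q)^2=\int\pa_1(Q^3)\,\pa_2Q.
\]
The left side is positive, and the right side vanishes because $Q$ is radial. This contradiction completes the proof.\qed

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{L:reg}}
The case $d=2$ reduces to $d=3$ by multiplying $v$ and $g$ by $e^{\ri\kappa x_3}$ and working on cylinders. As is customary for Maxwell's equations (see e.g.\ \cite{Alberti}), we use a Helmholtz decomposition. Let $O_1\Subset O'\Subset O''\Subset O_2$, and let $\zeta\in C_c^\infty(O_2)$ equal $1$ on $O''$. Write $\zeta v=v_0+\nabla\phi$ in $L^2(\R^3)$ with $\nabla\cdot v_0=0$. Both summands have $L^2$ norm at most $C\|v\|_{L^2(O_2)}$. In $O''$ we have $-\Delta v_0=Lv$. Since $\alpha\le1/2$,
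\[
\|v_0\|_{Y(O')}\le C\|v_0\|_{H^2(O')}\le C\big(\|v\|_{L^2(O_2)}+\|Lv\|_{L^2(O_2)}\big).
\]
In $O'$ the potential solves $\nabla\cdot(\epsilon\nabla\phi)=\nabla\cdot g'$ with $g'=-\epsilon v_0-g$. Weak solutions of this scalar equation satisfy
\[
\|\nabla\phi\|_{Y(O_1)}\le C\big(\|\nabla\phi\|_{L^2(O')}+\|g'\|_{Y(O')}\big).
\]
Under (R1) this is interior $H^3$ regularity \cite[Theorem 8.10]{GT}. Under (R2) it is the interior piecewise Schauder estimate \cite[Corollary 1.2]{DX}, see also \cite{LV}. This proves the local bound. The global bound follows by summing over lattice translates.\qed

\subsection{Proof of Lemma \ref{L:cat}}
We use a barycentre map of the kind introduced in \cite{CP,BW}. For $a\neq0$ put
\[
n_a(y):=\int_{|y'-y|<1}|a(y')|^2dy',\qquad\widetilde n_a:=\big(n_a-\tfrac12\max n_a\big)_+,\qquad\beta(a):=\frac{\int y\,\widetilde n_a\,dy}{\int\widetilde n_a\,dy}.
\]
The support of $\widetilde n_a$ is bounded, locally uniformly in $a$, so $\beta$ is continuous. Also $\beta(ga(\cdot-y))=\beta(a)+y$ for $g\in\Theta$. Hence $\beta$ induces a map $\overline\beta:(\HH\setminus\{0\})/\Gamma\to\R^d/\eps\Lambda$.

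The identity component $\Theta_0$ is a torus, and $\Lambda'=\rho^{-1}(\Theta_0)$ has finite index in $\Lambda$. Choose logarithms of $\rho$ on a basis of $\Lambda'$. This extends $\rho|_{\Lambda'}$ to a continuous homomorphism $\widetilde\rho:\R^d\to\Theta_0$. Then $x\mapsto\widetilde\rho(x)A(\cdot-\eps x)$ induces a continuous map $\iota:\R^d/\Lambda'\to GA/\Gamma$. The composition $\overline\beta\circ\iota$ is $x\mapsto\beta(A)+\eps x$, a finite covering of tori.

Suppose that $GA/\Gamma$ is covered by $d$ closed sets which are contractible in the ambient space. Their preimages under $\iota$ cover $\R^d/\Lambda'$, and $\overline\beta\circ\iota$ is null-homotopic on each of them. The pullback of any product of $d$ real cohomology classes of degree one then vanishes. This is impossible for a covering of $d$-dimensional tori.\qed

\subsection{Proof of Lemma \ref{L:loj}}
We follow the finite-dimensional reduction of Simon \cite{Simon}. Since $\cG$ is compact modulo translations, it suffices to work near one $A\in\cG$. Write $a=A+\nu+b$, with $\nu$ in the finite-dimensional kernel of $I-\cK_0'(A)$ and $b$ orthogonal to this kernel. The functional $E_0$ is a polynomial. So the orthogonal component of the equation $\nabla E_0(a)=0$ has a unique small solution $b=b(\nu)$, and it is real analytic. The function $\psi(\nu):=E_0(A+\nu+b(\nu))$ is real analytic, and $\nabla\psi(\nu)=\nabla E_0(A+\nu+b(\nu))$. For $a$ near $A$, the invertibility of $I-\cK_0'(A)$ on the orthogonal complement gives
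\[
\|b-b(\nu)\|+\|\nabla\psi(\nu)\|\le C\|\nabla E_0(a)\|.
\]
The inequalities of \L ojasiewicz (see \cite[\S6]{BM}) state that, near $\nu=0$ and for some $s\in(0,1]$,
\[
\dist(\nu,\{\nabla\psi=0\})\le C\|\nabla\psi(\nu)\|^s,\qquad|\psi(\nu)-\psi(0)|\le C\|\nabla\psi(\nu)\|.
\]
By the second one, every critical point $\nu'$ near $0$ gives a solution $A+\nu'+b(\nu')$ with energy $c_0$, that is, a ground state. The first one then proves the lemma.\qed

\end{document}
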